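\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Convergence of Block Frequencies]{Absolutely Pisot Normal Numbers with Optimal Convergence of Block Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a function $f$ increasing to infinity, however slowly, we construct a real number with the following property. In every integer base and every Pisot base, the count of each block among the first $N$ digits is eventually within $f(N)$ of its expected value. This is best possible. If $f$ is computable, the number is computable in polynomial time. We prove the corresponding result for Weyl sums in any countable set of real bases.
\end{abstract}

\maketitle

\section{Introduction}

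We determine how fast the block frequencies of an absolutely normal number can converge. We first describe simultaneous expansions in multiplicatively dependent Pisot bases by a finite graph (Section~\ref{sec:dep}). We then give a polynomial-time algorithm that attains the optimal speed in all Pisot bases at once (Section~\ref{sec:pisot}). Finally we treat Weyl sums in arbitrary real bases (Section~\ref{sec:real}).

\subsection{Normality to a single base}
Let $b\geq2$ be an integer and $w$ a block of $k$ digits. Write $N_{b,w}(x,N)$ for the number of occurrences of $w$ within the first $N$ digits of $x\in[0,1)$, and put
\[
\Delta_{b,w}(x,N)=N_{b,w}(x,N)-Nb^{-k}.
\]
The number $x$ is \emph{normal to base $b$} if each of these errors is $o(N)$, and \emph{absolutely normal} if this holds for every $b$. By Borel's theorem \cite{Borel}, almost every number is absolutely normal. The errors of a typical number reach the order $\sqrt{N\log\log N}$.

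Long runs of zeros prevent the errors of a normal number from being bounded (Proposition~\ref{prop:lower}). For Weyl sums in a single base, Korobov showed that this is the only obstruction: a normal number can have arbitrarily slowly growing Weyl sums (see \cite{Korobov}).

\subsection{Discrepancy of normal numbers}
The discrepancy $D_N(b^nx)$ measures the counting error uniformly over all intervals. Levin \cite{Levin99} constructed, for each $b$, a number with $ND_N(b^nx)=O((\log N)^2)$. By a theorem of Schmidt \cite{Schmidt72}, no sequence has $ND_N=o(\log N)$. Discrepancy estimates therefore cannot bound an individual error $\Delta_{b,w}$ below the order $\log N$.

Our bounds go below this order, but the point from which they hold depends on the block. They give no discrepancy estimate, and we do not settle Korobov's question whether $ND_N(b^nx)=O(\log N)$ is possible.

\subsection{Absolute normality and order of convergence}
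Much less has been published for all bases together. Levin \cite{Levin79} obtained errors $\sqrt N(\log N)^{O(1)}$. Aistleitner, Becher, Scheerer and Slaman \cite{ABSS} obtained $O(\sqrt N)$. Both results are discrepancy estimates, and we know of no better published bound for individual blocks.

Absolutely normal numbers can be computed in polynomial time by work of Becher, Heiber and Slaman \cite{BHS}, and in nearly linear time by work of Lutz and Mayordomo \cite{LM}. Madritsch, Scheerer and Tichy \cite{MST} analyzed the algorithm of \cite{BHS} and found bounds that save only a power of $\log N$ over the trivial one. They pointed to an apparent trade-off between the cost of an algorithm and the speed of convergence. We show that for block frequencies, polynomial time is compatible with the fastest possible convergence.

\subsection{Normality to non-integer bases}
For real $\beta>1$, let $T_\beta x=\beta x\bmod1$ on $[0,1)$. The $n$-th digit of $x$ is $\lfloor\beta T_\beta^{n-1}x\rfloor$. Let $c(w)$ be the set of numbers whose expansion begins with $w$. We only consider non-empty blocks $w$ with $c(w)\neq\emptyset$. The Parry measure $\mu_\beta$ is the ergodic $T_\beta$-invariant probability measure equivalent to Lebesgue measure \cite{Renyi,Parry}. Put
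\[
\Delta_{\beta,w}(x,N)=N_{\beta,w}(x,N)-N\mu_\beta(c(w)),
\]
and define normality to base $\beta$ as before.

A \emph{Pisot number} is an algebraic integer $\beta>1$ whose other conjugates have modulus less than $1$. This includes the integers $b\geq2$. In \cite{MST} a computable number is constructed that is \emph{absolutely Pisot normal}, that is, normal to all Pisot bases. Our main result is the following (Theorems~\ref{thm:main} and~\ref{thm:dim}).

\medskip
\noindent\emph{Let $f:\mathbb N\to\mathbb N$ be non-decreasing and unbounded. There is an absolutely Pisot normal number $X$ such that, for every Pisot number $\beta$ and every block $w$,}
\begin{equation}\label{eq:main}
|\Delta_{\beta,w}(X,N)|\leq f(N)\qquad\text{\emph{for all sufficiently large }}N.
\end{equation}
\emph{Such numbers form a set of Hausdorff dimension $1$. If $f$ is computable, then one of them is computable in polynomial time.}
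\medskip

For example, one may take $f(N)$ of order $\log\log\log N$. By Proposition~\ref{prop:lower}, $f$ cannot be replaced by a constant for even one pair $(\beta,w)$.

Levin \cite{Levin79} works with another notion of normality to a real base $\theta$, namely uniform distribution of $(\theta^nx)$ modulo $1$. For this notion we need no arithmetic hypothesis. For any countable set of bases, all Weyl sums can be made to grow arbitrarily slowly (Theorem~\ref{thm:real}).

The construction collects finitely many errors into a vector. Whenever this vector is long, we choose further digits that move it back towards the origin. This is the principle of Blackwell's approachability theorem \cite{Blackwell}. The difficulty is that the errors are not free to move in every direction, because overlapping blocks and dependent bases impose relations. We show that they stay at bounded distance from a fixed subspace, and that within this subspace we can move against any direction using a bounded number of digits. The second assertion rests on a theorem of Hochman and Shmerkin \cite{HS}. The use of nested intervals in successive bases comes from \cite{BHS,MST}.

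\subsection{Notation}
We write $|I|$ for the length of an interval, $\|\cdot\|$ for the Euclidean norm, and $e(t)=e^{2\pi it}$. A \emph{dyadic interval of order $n$} is an interval $[a2^{-n},(a+1)2^{-n})\subseteq[0,1)$ with $a\in\mathbb Z$. A dyadic subinterval $J'$ of a dyadic interval $J$ has \emph{depth} $d$ if $|J'|=2^{-d}|J|$. It is a \emph{successor} of $J$ if its closure is contained in $J$. We put
\[
N_\beta(J)=\lfloor\log_\beta(1/|J|)\rfloor .
\]
Two bases are \emph{dependent} if the ratio of their logarithms is rational, and \emph{independent} otherwise.

\section{Dependent Bases}\label{sec:dep}

\subsection{$\beta$-expansions of real numbers}
A \emph{cylinder of order $n$} is a set $c(w)$ with $w=w_1\dots w_n$. It has the form $[\ell,\ell+r\beta^{-n})$, where $\ell=\sum_iw_i\beta^{-i}$ and $r\in(0,1]$ belongs to the orbit of $1$ under $x\mapsto\beta x\bmod 1$. On this cylinder, $T_\beta^nx=\beta^n(x-\ell)$.

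If $\beta$ is Pisot, then the orbit of $1$ is finite and $\beta>2^{1/3}$; see \cite[Sections 3.1 and 4.1]{MST}. We often use the trivial estimate
\begin{equation}\label{eq:lip}
|\Delta_{\beta,w}(x,N)-\Delta_{\beta,w}(x,N')|\leq|N-N'|.
\end{equation}

\begin{Prop}\label{prop:lower}
If $x$ is normal to base $\beta$, then $\Delta_{\beta,w}(x,N)$ is unbounded for every block $w$.
\end{Prop}

\begin{proof}
We have $0<\mu_\beta(c(w))<1$. The expansion of $x$ contains a run of $m$ zeros for every $m$. Along such a run, $N_{\beta,w}$ increases by $m+O_w(1)$ if $w$ consists of zeros, and by $O_w(1)$ otherwise. Meanwhile $N\mu_\beta(c(w))$ increases by $m\mu_\beta(c(w))$.
\end{proof}

\subsection{Cells and their types}
Fix $k\geq1$ and a finite set $F$ of pairwise dependent Pisot numbers. Choose $\gamma$ such that $\gamma=\beta^{a_\beta}$ with integers $a_\beta\geq k$ for all $\beta\in F$.

A \emph{cell of order $n\geq1$} is a non-empty intersection
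\[
Q=[q,q')=\bigcap_{\beta\in F}\,[\ell_\beta,\ell_\beta+r_\beta\gamma^{-n})
\]
of cylinders, one of order $a_\beta n$ in each base $\beta$. Its \emph{type} records, for each $\beta$, the numbers $\gamma^n(q-\ell_\beta)$ and $r_\beta$ and the last $k$ digits of the cylinder. Its \emph{children} are the cells of order $n+1$ contained in it.

The next proof uses the standard finiteness argument for Pisot numbers, as in \cite{Frougny}.

\begin{Lem}\label{lem:types}
There are finitely many types. If two cells have the same type, the increasing affine map between them takes children to children, preserving their types and the digits added in each base.
\end{Lem}

\begin{proof}
Every non-identity embedding $\sigma$ of $\mathbb Q(\beta)$ satisfies $|\sigma\gamma|<1$. Hence $\mathbb Q(\beta)=\mathbb Q(\gamma)$ for all $\beta\in F$. The number $\gamma^n\ell_\beta$ is a polynomial in $\beta$ whose coefficients are digits. It is therefore an algebraic integer, and $|\sigma(\gamma^n\ell_\beta)|\leq\beta/(1-|\sigma\beta|)$.

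Since $q$ is one of the left endpoints, $\gamma^n(q-\ell_\beta)$ is a difference of two such numbers. It also lies in $[0,1)$. So it is an algebraic integer of $\mathbb Q(\gamma)$ with all conjugates bounded, and there are finitely many of these. There are also finitely many values of $r_\beta$.

The affine map between two cells of the same type takes the defining cylinders of one onto those of the other. It preserves the value of
\[
T_\beta^{a_\beta n}x=\gamma^n(x-q)+\gamma^n(q-\ell_\beta),
\]
which determines all later digits. The second assertion follows.
\end{proof}

The number $\gamma^n|Q|$ depends only on the type. Thus there is $\kappa>0$ with
\begin{equation}\label{eq:size}
\kappa\gamma^{-n}\leq|Q|\leq\gamma^{-n}
\end{equation}
for all cells of order $n$.

We form a finite directed multigraph. Its vertices are the types, and it has one edge for each child of a cell of the given type. Every point of a cell determines an infinite walk, starting at the type of that cell. To an edge $\epsilon$, leading from a cell of order $n$ to a child containing $x$, we attach the vector
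\[
v(\epsilon)=\bigl(\Delta_{\beta,w}(x,a_\beta(n+1))-\Delta_{\beta,w}(x,a_\beta n)\bigr)_{\beta,w}.
\]
Here $\beta\in F$, and $w$ runs over the blocks of length at most $k$. By Lemma~\ref{lem:types}, this vector depends only on $\epsilon$. The vector $v(\alpha)$ of a finite walk $\alpha$ is the sum of the vectors of its edges.

A strongly connected component is \emph{terminal} if no edge leaves it. A cell is \emph{terminal} if its type lies in such a component.

\begin{Lem}\label{lem:walks}
Let $\mathcal C$ be a terminal component, and let $H(\mathcal C)$ be the real span of the vectors of its closed walks.
\begin{enumerate}
\item[(i)] The vectors of all walks in $\mathcal C$ lie at bounded distance from $H(\mathcal C)$.
\item[(ii)] Let $u\in H(\mathcal C)$ be non-zero and let $\tau$ be a vertex of $\mathcal C$. There are two distinct closed walks at $\tau$ that use the same edges with the same multiplicities, and whose common vector $v$ satisfies $\langle u,v\rangle<0$.
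\end{enumerate}
\end{Lem}

\begin{proof}
Every walk in $\mathcal C$ can be closed by adding boundedly many edges. This proves (i).

The walk of a uniformly distributed point of a cell of type $\tau$ is an irreducible Markov chain on $\mathcal C$, in which every edge has positive probability. Almost surely each edge $\epsilon$ has a fixed limiting frequency $\pi(\epsilon)>0$, and $\pi$ is a circulation. Almost every point is normal to all bases in $F$, so
\[
\sum_\epsilon\pi(\epsilon)v(\epsilon)=0.
\]
Subtract from $\pi$ a small positive multiple of every simple cycle, and decompose the remaining circulation into simple cycles. This writes $0$ as a combination of the vectors of \emph{all} simple cycles, with strictly positive coefficients. These vectors span $H(\mathcal C)$, so one of them has negative inner product with $u$. By repeating that cycle we obtain closed walks $\omega$ at $\tau$ for which $\langle u,v(\omega)\rangle$ is arbitrarily negative.

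By \eqref{eq:size}, some vertex of $\mathcal C$ has two outgoing edges. Take closed walks $\alpha,\alpha'$ at $\tau$ that follow a common path to this vertex and then use different edges. The walks $\alpha\alpha'\omega$ and $\alpha'\alpha\omega$ satisfy (ii) for a suitable $\omega$.
\end{proof}

\section{Absolutely Pisot Normal Numbers}\label{sec:pisot}

\subsection{Preliminaries}
We now fix $k\geq 1$ and an arbitrary finite set of Pisot numbers. Split it into classes $F_1,\dots,F_S$ of dependent bases. Each class has its own number $\gamma_s$, its own cells and its own graph.

\begin{Lem}\label{lem:inside}
There is a constant $A$ such that every interval $I\subseteq[0,1)$ of positive length contains a chain
\[
I\supseteq Q_1\supseteq\dots\supseteq Q_S\supseteq J,
\]
where $Q_s$ is a terminal cell of class $s$ and $J$ is a dyadic interval with $|J|\geq|I|/A$.
\end{Lem}

\begin{proof}
Let $n$ be minimal with $\gamma_1^{-n}\leq|I|/3$. The cell of class $1$ and order $n$ containing the midpoint of $I$ lies in $I$. It has a terminal descendant $Q_1$ within a bounded number of generations. By \eqref{eq:size}, $|Q_1|\gg|I|$. Repeat this inside $Q_1$ for the second class, and so on. Finally, $Q_S$ contains a dyadic interval of length at least $|Q_S|/4$.
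\end{proof}

Call a dyadic interval $J$ \emph{settled} if, for each $s$, it lies in a terminal cell of class $s$ of length at most $A|J|$. For settled $J$, let $Q_s(J)$ be the cell of class $s$ and largest order that contains $J$, and let $n_s(J)$ be this order. Its type lies in a terminal component $\mathcal C_s$. Define
\[
E(J)=\bigl(\Delta_{\beta,w}(x,a_\beta n_s(J))\bigr)_{s,\ \beta\in F_s,\ w},
\qquad H(J)=\bigoplus_{s}H(\mathcal C_s),
\]
where $x$ is any point of $J$. The following properties hold.

\begin{enumerate}
\item[(P1)] Every interval $I\subseteq[0,1)$ of positive length contains a settled interval of length at least $|I|/A$.
\item[(P2)] There is a constant $B$ such that, for settled $J$ and $x\in J$, the $(\beta,w)$-coordinate of $E(J)$ differs from $\Delta_{\beta,w}(x,N_\beta(J))$ by at most $B$.
\item[(P3)] If $J'\subseteq J$ are settled, then $H(J')=H(J)$, and $E(J')-E(J)$ lies at bounded distance from $H(J)$.
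\end{enumerate}

Indeed, (P1) follows from Lemma~\ref{lem:inside}. Property (P2) follows from \eqref{eq:lip}, \eqref{eq:size} and $|J|\leq|Q_s(J)|\leq A|J|$. For (P3), note that $Q_s(J')$ is $Q_s(J)$ or one of its descendants, and apply Lemma~\ref{lem:walks}(i).

To separate the classes we use the following special case of \cite[Theorem 1.4]{HS}. For integer bases, results of this kind go back to Cassels \cite{Cassels} and Schmidt \cite{Schmidt60}.

\begin{Thm}[Hochman and Shmerkin]\label{thm:HS}
Let $\phi_1,\phi_2$ be increasing affine maps of slope $\rho<1$ that take a compact interval onto two subintervals with disjoint interiors. Let $\nu$ be the probability measure with $\nu=\frac12\phi_1\nu+\frac12\phi_2\nu$. Let $\beta$ be a Pisot number with $\log\rho/\log\beta\notin\mathbb Q$, and let $g$ be a non-constant affine map taking the support of $\nu$ into $[0,1]$. Then $g(z)$ is normal to base $\beta$ for $\nu$-almost every $z$.
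\end{Thm}

\subsection{Moving the error vector}
The next proposition is the main step. Its constant does not depend on the interval, and so does not depend on the digits already chosen.

\begin{Prop}\label{prop:steer}
There is a constant $L$ with the following property.
\begin{enumerate}
\item[(P4)] For every settled $J$ and every unit vector $u\in H(J)$, there is a settled successor $J'$ of $J$ of depth at most $L$ such that
\[
\langle u,E(J')-E(J)\rangle\leq-1.
\]
\end{enumerate}
\end{Prop}

\begin{proof}
Suppose that for every $i$ there is a pair $(J_i,u_i)$ that has no such successor of depth at most $i$.

\emph{Passing to a limit.} Along a subsequence, the type of $Q_s(J_i)$ is independent of $i$ for each $s$. Fix a cell $Q_s^*$ of this type. Let $\iota_i$ be the increasing affine map from $[0,1)$ onto $J_i$. Let $g_{s,i}$ be $\iota_i$ followed by the increasing affine map from $Q_s(J_i)$ onto $Q_s^*$. The slope of $g_{s,i}$ lies between $|Q_s^*|/A$ and $|Q_s^*|$.

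Passing to a further subsequence, we may assume that $g_{s,i}\to g_s$ and $u_i\to u$. Each $g_s$ is an increasing affine map that takes $(0,1)$ into the interior of $Q_s^*$. Write $u=(u^{(1)},\dots,u^{(S)})$ with $u^{(s)}\in H(\mathcal C_s)$. After renumbering, $u^{(1)}\neq0$.

\emph{Choosing a point.} Take a descendant $P$ of $Q_1^*$ whose closure lies in $g_1((0,1))$. Apply Lemma~\ref{lem:walks}(ii) to $u^{(1)}$ and the type of $P$. We obtain two closed walks of a common length $p$. They correspond to two disjoint subcells of $P$, each of the same type as $P$. Let $\phi_1,\phi_2$ be the increasing affine maps from $P$ onto these subcells. Both have slope $\gamma_1^{-p}$.

The measure $\nu$ of Theorem~\ref{thm:HS} has no atoms. Apply that theorem to the maps $g_s\circ g_1^{-1}$ and to all bases in $F_s$, for $s\geq2$. We find $y\in(0,1)$ such that the points $z_s=g_s(y)$ have two properties:
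\begin{itemize}
\item $z_1$ is not an endpoint of any cell, and its walk from $P$ onwards is a concatenation of the two closed walks;
\item for $s\geq2$, the point $z_s$ is normal to all bases in $F_s$.
\end{itemize}

For large $t$, put $m_s=\lfloor t/\log\gamma_s\rfloor$. Let $P_s$ be the cell containing $z_s$ that lies $m_s$ generations below $Q_s^*$. Let $V_s$ be the vector of the walk from $Q_s^*$ to $P_s$. For $s\geq2$ we have $V_s=o(t)$, while $\langle u^{(1)},V_1\rangle$ decreases linearly in $t$. Hence there is $\delta>0$ such that
\begin{equation}\label{eq:gain}
\sum_s\langle u^{(s)},V_s\rangle\leq-\delta t
\end{equation}
for all large $t$.

\emph{Replacing the point by an interval.} Let $\beta\in F_s$. We claim that a run of zeros following position $N$ in the $\beta$-expansion of $z_s$ has length $o(N)$. For $s\geq2$ this follows from normality. For $s=1$, the expansion does not terminate, since $z_1$ is not an endpoint. So some edge of the two closed walks adds a non-zero digit in base $\beta$. Both walks use this edge, and the runs are bounded.

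It follows that $T_\beta^Nz_s\geq e^{-o(N)}$. The left endpoint of the cylinder of order $N$ containing $z_s$ is $z_s-\beta^{-N}T_\beta^Nz_s$. Therefore $P_s$ contains an interval of length $e^{-t-o(t)}$ with right endpoint $z_s$. Consequently there is a compact interval $U\subset(0,1)$, just to the left of $y$, such that $|U|=e^{-t-o(t)}$ and $g_s(U)$ lies in the interior of $P_s$ for every $s$.

\emph{Returning to $J_i$.} For fixed $t$ and large $i$, we also have $g_{s,i}(U)\subset P_s$ for every $s$. By (P1), the interval $\iota_i(U)$ contains a settled interval $J'$ with
\[
|J'|\geq|U|\,|J_i|/A.
\]
It is a successor of $J_i$, and its depth is bounded in terms of $t$.

By Lemma~\ref{lem:types}, the walk from $Q_s(J_i)$ to $Q_s(J')$ begins with the walk from $Q_s^*$ to $P_s$. By \eqref{eq:size} and the lower bound for $|J'|$, it has only $o(t)$ further edges, uniformly in $i$. Now \eqref{eq:gain} gives
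\[
\langle u_i,E(J')-E(J_i)\rangle\leq-\delta t+o(t)+O(t\|u_i-u\|).
\]
Choose first $t$ and then $i$ large. The right side is then at most $-1$ and the depth of $J'$ is at most $i$, a contradiction.
\end{proof}

\begin{Prop}\label{prop:ball}
There is $K_0$ such that the following holds for all $K\geq K_0$. If $J\subseteq J_0$ are settled and $\|E(J)-E(J_0)\|\leq K$, then $J$ has a settled successor $J'$ of depth at most $K$ with $\|E(J')-E(J_0)\|\leq K$.
\end{Prop}

\begin{proof}
Enlarge $L$ so that $2^L\geq2A$. By (P2) and \eqref{eq:lip}, there is $C\geq1$ that bounds $\|E(J')-E(J)\|$ for all settled successors of depth at most $L$. We may assume that $C$ also bounds the distance in (P3). Put $R=2C+3C^2$.

Write $D=E(J)-E(J_0)=D'+D''$, with $D'\in H(J)$ and $\|D''\|\leq C$. If $\|D\|\geq R$, apply (P4) with $u=D'/\|D'\|$. For $V=E(J')-E(J)$ we get
\[
\|D+V\|^2\leq\|D\|^2-2\|D'\|+3C^2\leq\|D\|^2-\|D\|.
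\]
Thus
\begin{equation}\label{eq:contract}
\|D+V\|\leq\|D\|-\tfrac12 .
\end{equation}
If $\|D\|<R$, apply (P1) to the left half of $J$. The resulting successor satisfies $\|D+V\|\leq R+C$. So we may take $K_0=\max(L,R+C)$.
\end{proof}

Proposition~\ref{prop:ball} lets us keep any finite set of errors bounded. Its proof gives no value for $K_0$. The algorithm below does not need one: it tries to control many errors, and drops some of them whenever it fails.

\subsection{The Algorithm}\label{sec:alg}

\subsubsection*{Notation}
Let $\beta_1,\beta_2,\dots$ be an effective enumeration of the Pisot numbers. \emph{Level $j$} refers to the bases $\beta_1,\dots,\beta_j$ and the block length $k=j$. We mark the objects of level $j$ with the index $j$.

The classes of each level are computable. Indeed, two dependent Pisot numbers are powers of a common Pisot number, and this number exceeds $2^{1/3}$, which bounds the exponents. The graphs are computed by listing children until no new type appears. Hence $A_j$ and $B_j$ are computable. We take $B_j$ to be a non-decreasing sequence of integers with $B_j\geq\log_2(2A_j)$, and put
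\[
M_K=6(K+B_K).
\]

For a dyadic interval $J$ of order $n$, we can decide whether it is $j$-settled, and compute $E_j(J)$, by expanding its left endpoint to $O_j(n)$ digits in each base. This uses exact arithmetic in fixed number fields, with coefficients of $O_j(n)$ bits. The numbers $\mu_\beta(c(w))$ lie in $\mathbb Q(\beta)$ by Parry's formula for the density \cite{Parry}. Comparisons require $O_j(n)$ bits of precision, by the lower bound for the norm of a non-zero algebraic integer. Thus $O_j(n^4)$ elementary operations suffice, with a computable constant. Let $P_K$ be computable and so large that each search below, with parameter $K$ and inside an interval of order $n\geq1$, costs at most $P_Kn^4$.

We say that $K$ is \emph{ready at order $n$} if two conditions hold. First, a fixed procedure computes within $n$ operations the data of the levels up to $K$, the number $P_K$, and the least $m$ with
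\[
f(m)\geq2K^2M_K.
\]
Second, $P_K\leq n$ and $m^2\leq n$. If $f$ is not computable, we count each evaluation of $f$ as one operation.

\subsubsection*{Input}
A non-decreasing unbounded function $f:\mathbb N\to\mathbb N$. By decreasing $f$, we may assume that $f(N)\leq\lceil\sqrt N\rceil$.

\subsubsection*{First step}
Put $I_1=[0,1)$. Set the \emph{epoch} $K$ and the level $j$ to $0$.

\subsubsection*{Step $i+1$ for $i\geq1$}
We are given a dyadic interval $I_i$ of order $n$, the numbers $K$ and $j$, and, if $j\geq1$, a reference interval $J_0$.

To \emph{start a run} at a level $j\geq1$ means to choose a $j$-settled interval of depth at most $B_j$ in $I_i$, lying in the left half of $I_i$, and to take it as both $I_{i+1}$ and $J_0$. At level $0$ it means to let $I_{i+1}$ be the left half of $I_i$. Whenever there is a choice, we take the leftmost interval of least depth.

Carry out the first of the following instructions that applies.
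\begin{itemize}
\item If $K+1$ is ready at order $n$, increase $K$ by one, put $j=K$, and start a run.
\item If $j=0$, let $I_{i+1}$ be the left half of $I_i$.
\item If $I_i$ has a $j$-settled successor $J'$ of depth at most $K$ with $\|E_j(J')-E_j(J_0)\|\leq K$, put $I_{i+1}=J'$.
\item Otherwise decrease $j$ by one and start a run.
\end{itemize}

\subsubsection*{Output}
The number $X$ common to all the intervals $I_i$.

\begin{Prop}\label{prop:defined}
Every step of the algorithm can be carried out, and $X$ exists. Both the epoch and the level tend to infinity.
\end{Prop}

\begin{proof}
By (P1), a run can always be started. Each $I_{i+1}$ is a successor of $I_i$, so the intervals have exactly one common point. Every $K$ is ready at all large orders, so every epoch ends.

Fix $j_0$ and let $K\geq\max(j_0,K_0(j_0))$, where $K_0(j_0)$ is given by Proposition~\ref{prop:ball}. In epoch $K$ the level starts at $K$ and decreases in steps of one. By that proposition, the last instruction is never reached at level $j_0$. So the level stays at least $j_0$.
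\end{proof}

\begin{Thm}\label{thm:main}
The number $X$ is absolutely Pisot normal, and it satisfies \eqref{eq:main} for every Pisot number $\beta$ and every block $w$. If $f$ is computable, the first $n$ binary digits of $X$ are computed in time polynomial in $n$.
\end{Thm}

\begin{proof}
Fix $\beta$ and $w$, and write $\Delta(N)=\Delta_{\beta,w}(X,N)$. By Proposition~\ref{prop:defined}, from some epoch on the pair $(\beta,w)$ belongs to every level that is used.

Consider a run in such an epoch $K$, started from an interval $I$. Since $\beta>2^{1/3}$, passing to a subinterval of depth $d$ increases $N_\beta$ by at most $3d+1$. Hence $\Delta$ changes by at most $3B_K+1$ between $N_\beta(I)$ and $N_\beta(J_0)$. For every later interval $J$ of the run, (P2) gives
\[
|\Delta(N_\beta(J))-\Delta(N_\beta(J_0))|\leq K+2B_K.
\]
Between two consecutive intervals of the run, $\Delta$ changes by at most $3K+1$. So throughout the run, $\Delta$ stays within $M_K$ of its initial value.

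There are at most $K$ runs in epoch $K$. Hence, for all $N$ reached during that epoch,
\[
|\Delta(N)|\leq c_{\beta,w}+K^2M_K,
\]
where $c_{\beta,w}$ accounts for the early epochs. Suppose that epoch $K$ began at order $n$. If $K$ is large, then $N\geq\lfloor n/\log_2\beta\rfloor\geq\sqrt n$. Since $K$ was ready, $f(N)\geq2K^2M_K$. This proves \eqref{eq:main}. As $f(N)=o(N)$, the number $X$ is absolutely Pisot normal.

Each step increases the order, so fewer than $n+1$ steps reach order $n$. In each of these steps with $K\geq1$ we have $P_K\leq n$. The total cost is therefore $O(n^6)$.
\end{proof}

\subsection*{Remark}
We have made no attempt to reduce the exponent $6$. The function $f$ affects only the lengths of the epochs.

\subsection{Hausdorff dimension}

\begin{Thm}\label{thm:dim}
Let $f:\mathbb N\to\mathbb N$ be non-decreasing and unbounded. The absolutely Pisot normal numbers that satisfy \eqref{eq:main} for all $\beta$ and $w$ form a set of Hausdorff dimension $1$.
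\end{Thm}

\begin{proof}
Again assume that $f(N)\leq\lceil\sqrt N\rceil$. Work at a fixed level $j$, with $R$ as in the proof of Proposition~\ref{prop:ball}. Let $J\subseteq J_0$ be settled with $\|E(J)-E(J_0)\|\leq R$, and let $d$ be large. All estimates below are uniform in $J$.

Put $m_s=\lfloor(d-\sqrt d)/\log_2\gamma_s\rfloor$, and consider the cells $m_s$ generations below $Q_s(J)$. By \eqref{eq:size}, they have $O(2^{d-\sqrt d})$ endpoints. There are finitely many types, almost every point is normal, and $|J|\geq|Q_s(J)|/A$. Hence all but a proportion $o(1)$ of $J$ is covered by cells reached by walks with vector $o(d)$.

It follows that at least half of the dyadic subintervals of $J$ of depth $d$ lie in such a cell for every $s$. By (P1), the left half of each of them contains a settled interval of depth $d+O(1)$ in $J$, whose error vector is within $R+o(d)$ of $E(J_0)$. By \eqref{eq:contract}, a further $o(d)$ steps bring this distance back to at most $R$.

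So there is $d_j\geq j$ such that every such $J$ has $2^{d_j-1}$ disjoint settled successors $J'$, of depth at most $(1+1/j)d_j$, with $\|E(J')-E(J_0)\|\leq R$.

We build a Cantor set in stages. Stage $j$ first replaces each current interval by a $j$-settled successor $J_0$ of depth at most $B_j$. It then applies the branching just described $g_j$ times. During stage $j$, each error of level $j$ changes by at most a constant $M_j'\geq1$ that does not depend on $g_1,g_2,\dots$. Choose $g_j$ so large that
\[
f(\lfloor\sqrt{g_j}\rfloor)\geq2\sum_{i\leq j+1}M_i'
\qquad\text{and}\qquad
g_j\geq j\sum_{i\leq j+1}(d_i+B_i).
\]
As in Theorem~\ref{thm:main}, the first condition gives \eqref{eq:main} for all points of the Cantor set.

Divide mass equally at each branching. By the second condition, a construction interval of order $n$ has mass $2^{-(1-o(1))n}$, and its immediate descendants have order $n+o(n)$. So every dyadic interval of order $n$ has mass at most $2^{-(1-o(1))n}$. The mass distribution principle gives dimension $1$.
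\end{proof}

\section{Arbitrary Real Bases}\label{sec:real}

Let $\theta_1,\theta_2,\dots$ be real numbers greater than $1$. We verify (P1)--(P4) for the Weyl sums
\[
W_{\theta,h}(x,N)=\sum_{0\leq n<N}e(h\theta^nx),
\]
which also satisfy \eqref{eq:lip}.

\subsection{Frequencies}
At level $j$ we consider the pairs $(\theta,h)$ with $\theta\in\{\theta_1,\dots,\theta_j\}$ and $1\leq h\leq j$. Let $D$ be their number, and let $\Xi$ be the set of all numbers $h\theta^n$ with $n\geq0$. For $\xi\in\Xi$, let $a(\xi)\in\{0,1\}^D$ indicate the pairs $(\theta,h)$ whose progression contains $\xi$.

Call a vector \emph{recurrent} if it equals $a(\xi)$ for infinitely many $\xi$. Let $H$ be the complex span of the recurrent vectors. We use the Hermitian product on $\mathbb C^D$, linear in the first argument, and take its real part as the inner product in (P4).

Call a dyadic interval $J$ \emph{settled} if $a(\xi)$ is recurrent for all $\xi>1/|J|$. All sufficiently short dyadic intervals are settled. Put $H(J)=H$ and
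\[
E(J)=\sum_{\xi\in\Xi,\ \xi\leq1/|J|}a(\xi)\,e(\xi x_J),
\]
where $x_J$ is the left endpoint of $J$. Since $\sum_{\xi\leq1/|J|}\xi|J|=O(1)$, replacing $x_J$ by any other point of $J$ changes $E(J)$ by $O(1)$. Properties (P1)--(P3) follow, with $W_{\theta,h}$ in place of $\Delta_{\beta,w}$.

\begin{Lem}\label{lem:isolated}
There are $\eta\in(0,1)$ and $G>1$ with the following property. For every recurrent vector $a$ and every $T\geq1$, there is $\xi\in\Xi\cap[T,GT]$ such that $a(\xi)=a$ and no other element of $\Xi$ lies within $\eta\xi$ of $\xi$.
\end{Lem}

\begin{proof}
Choose a pair $(\theta,h)$ at which $a$ has entry $1$. Choose $p\geq1$ such that $\theta^p$ is an integral power of every base of level $j$ that is dependent on $\theta$. A progression in an independent base meets $(h\theta^n)_n$ at most once. Hence $a(h\theta^n)$ eventually has period $p$, and it equals $a$ for all large $n$ in some residue class modulo $p$. We restrict $n$ to this class.

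If $\theta'$ is dependent on $\theta$, the ratios $h'\theta'^{\,n'}/(h\theta^n)$ lie in a fixed two-sided geometric progression. So they equal $1$ or are bounded away from $1$.

If $\theta'$ is independent of $\theta$, then none of the numbers $ip\log_{\theta'}\theta$, $1\leq i\leq D$, is an integer. So for small $\eta$, among any $D+1$ consecutive $n$ in the class, at most one has a number $h'\theta'^{\,n'}$ within $\eta h\theta^n$ of $h\theta^n$.

There are at most $D$ pairs $(\theta',h')$. Thus among any $D+1$ consecutive large $n$ in the class, one gives a suitable $\xi=h\theta^n$. The lemma follows, since there are finitely many vectors $a$.
\end{proof}

\subsection{Slowly growing Weyl sums}
In place of Theorem~\ref{thm:HS} we use a Riesz product, as in the classical proof of Sidon's theorem on lacunary series.

\begin{Lem}\label{lem:riesz}
Property \textup{(P4)} holds.
\end{Lem}

\begin{proof}
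There is $c>0$ such that every unit vector $u\in H$ satisfies $|\langle a,u\rangle|\geq c$ for some recurrent $a$. Write $\langle a,u\rangle=|\langle a,u\rangle|\zeta$. Let $m$ be large. By Lemma~\ref{lem:isolated}, choose isolated frequencies $\xi_1,\dots,\xi_m$ with $a(\xi_i)=a$ and
\[
8^m\leq\xi_1|J|\leq G8^m,\qquad 10/\eta\leq\xi_{i+1}/\xi_i\leq10G/\eta.
\]
Let $L$ be minimal with $2^L\geq\xi_m|J|$, so that $L=O(m)$. Put
\[
\Phi(x)=\operatorname{Re}\sum_{\substack{\xi\in\Xi\\1<\xi|J|\leq2^L}}\langle a(\xi),u\rangle\,e(\xi x),
\qquad
\Pi(x)=\prod_{i=1}^m\bigl(1-\operatorname{Re}(\zeta e(\xi_ix))\bigr)\geq0.
\]
The sum defining $\Phi$ has $O(m)$ terms.

The frequencies of $\Pi$ are the distinct numbers $\sigma=\sum_i\sigma_i\xi_i$ with $\sigma_i\in\{0,\pm1\}$. Its constant coefficient is $1$, and the moduli of its coefficients sum to $2^m$. If $i$ is the largest index with $\sigma_i\neq0$, then $|\sigma|$ is within $\eta\xi_i/9$ of $\xi_i$. So for $\xi\in\Xi$ and $\sigma\neq0$, either $\xi=-\sigma=\xi_i$ for some $i$, or $|\xi+\sigma|\geq\eta\xi_1/2$.

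We average $\Phi\Pi$ over the left half of $J$, where the mean of $e(tx)$ is $O(1/(|t|\,|J|))$. The terms with $\sigma=0$ contribute $O(1)$. Each term with $\xi=-\sigma=\xi_i$ contributes $-|\langle a,u\rangle|/2$. All other terms together contribute $O(m4^{-m})$. The mean of $\Pi$ is $1+O(4^{-m})$.

Hence, for large $m$, some $x$ in the left half of $J$ satisfies $\Phi(x)\leq-cm/4$. Let $J'$ be the dyadic interval of depth $L$ containing $x$. It is a settled successor of $J$, and
\[
\operatorname{Re}\langle E(J')-E(J),u\rangle=\Phi(x)+O(1).
\]
This is at most $-1$ for a sufficiently large $m$ that does not depend on $J$ or $u$.
\end{proof}

\begin{Thm}\label{thm:real}
Let $\Theta$ be a countable set of real numbers greater than $1$, and let $f:\mathbb N\to\mathbb N$ be non-decreasing and unbounded. There is $X\in[0,1)$ such that, for every $\theta\in\Theta$ and every integer $h\neq0$,
\[
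\Bigl|\sum_{0\leq n<N}e(h\theta^nX)\Bigr|\leq f(N)\qquad\text{for all sufficiently large }N.
\]
\end{Thm}

\begin{proof}
By conjugation it suffices to treat $h\geq1$. The proof of Proposition~\ref{prop:ball} used only (P1)--(P4) and \eqref{eq:lip}, so it applies here.

We follow the construction of Section~\ref{sec:alg} with two changes. We multiply $M_K$ by $1+\max_{i\leq K}1/\log_2\theta_i$, which replaces the bound $\beta>2^{1/3}$. We call $K$ ready at order $n\geq1$ as soon as $f(\lfloor\sqrt n\rfloor)\geq2K^2M_K$. Proposition~\ref{prop:defined} and the error estimate in Theorem~\ref{thm:main} then hold with $W_{\theta,h}$ in place of $\Delta_{\beta,w}$.
\end{proof}

\subsection*{Remark}
If $\Theta$ contains an integer $b$, then Theorem~\ref{thm:real} is best possible. Bounded Weyl sums in base $b$ would make $X$ normal to base $b$. But a run of $m$ zeros in the expansion of $X$ changes $W_{b,h}(X,N)$ by $m+O_h(1)$.

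\end{document}
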